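\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\numberwithin{equation}{section}
\def\PP{\mathsf P}
\def\QQ{\mathsf Q}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\YY{\mathcal Y}
\def\BB{\mathcal B}
\def\one{\mathbf 1}
\newcommand{\gr}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Splitting times and the cross-over property]{Splitting times and the cross-over property for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

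\begin{abstract}
For an arbitrary c\`adl\`ag Markov process, we characterize the random times at which past and future are independent given the germ of the path. Every random time has a tame part, on which it is conditionally discrete from one side, and a wild part. A tame time splits the path if and only if its graph is the intersection of a progressive and a co-progressive set. This is the cross-over condition of Williams and Jacobsen, and the result carries a theorem of Jacobsen and Pitman to continuous time. For wild times the condition is neither necessary nor sufficient: a cross-over time can impose any continuous constraint on the remote past and future. We determine the processes for which this failure occurs, and show that a wild time splits the path precisely when it is a limit, together with its conditional laws, of finitely-valued cross-over times.
\end{abstract}
\maketitle

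\section{Introduction}
\subsection{Motivation and overview of results}\label{subsection:overview}
Let $X$ be a Markov process and let $R$ be a random time determined by its path. When are the parts of the path before and after $R$ independent given the present? For a Markov chain in discrete time, with $(R,X_R)$ as the present, this happens exactly when
\begin{equation}\label{eq:discrete}
\{R=t\}=F_t\cap G_t\text{ a.s. for all }t,
\end{equation}
where $F_t$ belongs to the past and $G_t$ to the future of time $t$ \cite[Lemma~3.12]{jacobsen-pitman}. In continuous time, stopping times, last exit times and times of extrema all have this form. That is the reason, going back to Williams and Jacobsen \cite{williams,jacobsen}, for expecting a path decomposition at such times. But the events $\{R=t\}$ are now typically negligible, and the discrete argument, which conditions on them, breaks down. We determine what survives.

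Write $X^{a,b}:=(X_{(t\vee a)\wedge b})_{t\geq 0}$ for the path between the times $a$ and $b$. On $\{R<\infty\}$ the \emph{past}, the \emph{future} and the \emph{germ} at $R$ are
$$\FF^-_R:=\sigma(R,X^{0,R}),\quad \FF^+_R:=\sigma(R,X^{R,\infty}),\quad \GG_R:=\bigcap_{\epsilon>0}\sigma(R,X^{R-\epsilon,R+\epsilon}).$$
Call $R$ a \emph{splitting time} if $\FF^-_R$ and $\FF_R^+$ are independent given $\GG_R$. Call it a \emph{cross-over time} if its graph satisfies
\begin{equation}\label{eq:crossover}
\gr R=O\cap\Gamma\text{ up to evanescence},
\end{equation}
with $O$ progressive and $\Gamma$ co-progressive, i.e. progressive in reversed time. Independence given $(R,X_R)$ implies independence given the germ (Lemma~\ref{lemma:windows}). The germ is the present that a general theory has to use: $(R,X_R)$ is too small already at Brownian local extrema (Example~\ref{example:germ}).

The relation between the two notions is governed by a dichotomy. We say that $R$ is \emph{tame} where it is one of countably many candidates that can be listed either from the path up to any later time, or from the path after any earlier time. Elsewhere it is \emph{wild} (Definition~\ref{def:tame}). All honest times and all co-optional times are tame. The results are as follows.

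\begin{enumerate}[(I)]
\item A tame time is a splitting time if and only if it is a cross-over time. The conditional law is then an a.s. limit of elementary conditionings (Theorem~\ref{theorem:tame}). There is also a time-homogeneous version, which applies to the independence times of L\'evy processes (Theorem~\ref{theorem:homogeneous}).
\item Without tameness, even the pathwise form of \eqref{eq:discrete} allows past and future to be conditioned on the value of an arbitrary continuous function of the two (Theorem~\ref{theorem:universal}). Each of the two implications in (I) holds for all random times of $X$ if and only if, outside every time interval, the past or the future of $X$ is conditionally atomic (Theorem~\ref{theorem:processes}). Thus both fail for Brownian motion and for the Poisson process.
\item A wild time is a splitting time if and only if it is a limit, together with its conditional laws, of finitely-valued times satisfying \eqref{eq:discrete} (Theorem~\ref{theorem:wild}).
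\end{enumerate}
Together (I) and (III) characterize all splitting times (Corollary~\ref{corollary:all}). Apart from Theorem~\ref{theorem:homogeneous}, only the Markov property at deterministic times is assumed.

Two limitations should be noted. Whether the germ can be reduced to $(R,X_R)$ is a question of a zero-one law, which we isolate in Theorem~\ref{theorem:homogeneous} but which has to be decided case by case. And the criterion (III) is an approximation property, not an identity between sets.

\subsection{Literature overview}
Following the decompositions of Williams \cite{williams}, Jacobsen \cite{jacobsen} introduced the times with the pathwise cross-over property (it is these that he calls splitting times) and obtained a generalized Markov property for one-dimensional diffusions. See also \cite[Section~III.49]{rogers-williams}, and \cite{cutland-kendall} for a transfer of one of Williams' theorems from discrete time. For general Markov processes, sufficient conditions for conditional independence are known in terms of coterminal times, minima, co-optional times and homogeneous random measures \cite{meyer-smythe-walsh,millar,getoor,getoor-sharpe-1,getoor-sharpe-2}. Pittenger \cite{pittenger} characterizes the times at which, in addition, the post-$R$ process is Markov with a fixed semigroup. Evstigneev \cite{evstigneev} treats the analogous sufficiency question for extremal problems over random fields.

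Our starting point is Vidmar's paper \cite{vidmar} on the \emph{independence times} of a L\'evy process, i.e. the times after which the increments are independent of the past. It characterizes those that are thin (covered by countably many stopping times), gives a sufficient condition for others, and conjectures that a homogeneous form of \eqref{eq:crossover}, with $O$ optional, is the general criterion. Theorem~\ref{theorem:homogeneous} establishes such a criterion, with $O$ progressive and with a condition on the germ, for a class that contains all thin and all honest times. In particular it covers the Wiener-Hopf splitting and its relatives in \cite{vidmar-warren}. We do not address the conjecture in its literal form.

On the negative side, the closest result is an example of Mayer \cite{mayer}: a function of two independent variables whose level sets are rectangles, but given which the variables are not independent. Theorem~\ref{theorem:universal} shows that the dependence can be prescribed.

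As for the methods, shrinking a neighbourhood of $R$ and applying backward martingale convergence is the classical route to strong Markov properties. The masks $p+iq$ of Section~\ref{section:wild} are borrowed from secret sharing \cite{shamir}. The proof of (III) uses Kahn's form \cite{kahn} of the Frankl--R\"odl--Pippenger packing theorem.

\subsection{Setting}
Throughout, $E$ is a Polish space, $\Omega$ is the space of c\`adl\`ag paths $[0,\infty)\to E$ with its Borel $\sigma$-field, and $X$ is the coordinate process. We put $\FF_I:=\sigma(X_t:t\in I)$. The probability $\PP$ on $\Omega$ makes $\FF_{[0,t]}$ and $\FF_{[t,\infty)}$ independent given $X_t$, for each $t$. A random time is a Borel map $R:\Omega\to(0,\infty]$; the value $0$ is excluded because there is nothing to split at time $0$. Statements about $\sigma$-fields attached to $R$ refer to $\PP':=\PP(\cdot\vert R<\infty)$, and are void if $R=\infty$ a.s.

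\subsection{Miscellaneous notation}
Expectations are written $\PP(Z)$, $\PP(Z;A)$ and $\PP(Z\vert\mathcal A)$. The graph $\gr R$ is a subset of $\Omega\times(0,\infty)$, and $R_A$ equals $R$ on $A$ and $\infty$ off $A$. We set $\FF_{R+}:=\bigcap_{\epsilon>0}\sigma(R,X^{0,R+\epsilon})$.

A subset of $\Omega\times (0,\infty)$ is \emph{progressive} if its trace on $\Omega\times(0,u)$ belongs to $\FF_{[0,u]}\otimes\BB_{(0,u)}$ for all $u$. It is \emph{co-progressive} if its trace on $\Omega\times(s,\infty)$ belongs to $\FF_{[s,\infty)}\otimes\BB_{(s,\infty)}$ for all $s$. We write $\Gamma_t:=\{\omega:(\omega,t)\in\Gamma\}$.

A \emph{window} is an interval $w=(s,u)$ with $0\leq s<u<\infty$. It cuts the path into
$$U_w:=X^{0,s},\qquad M_w:=X^{s,u},\qquad V_w:=X^{u,\infty}.$$
By the Markov property, $U_w$ and $V_w$ are independent given $M_w=m$. Their conditional laws $\alpha_m$ and $\beta_m$ depend only on $X_s$ and on $X_u$, respectively. The phrase ``$U_w$ is an atom'' means $\alpha_{M_w}(\{U_w\})>0$, and likewise for $V_w$. We drop the subscript $w$ when the window is fixed.

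Given $R$, fix $\delta>0$ such that $R$ has no atom at a dyadic multiple of $\delta$. The windows \emph{of level $n$} are $(\delta k2^{-n},\delta(k+1)2^{-n})$, $k\geq0$, and $w_n(R)$ is the one that contains $R$. Up to negligible sets, $\HH_n:=\sigma(R,M_{w_n(R)})$ decreases to $\GG_R$.

\section{Tame times}\label{section:tame}
We first reduce the splitting property to a statement about deterministic windows.

\begin{lemma}\label{lemma:windows}
The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is a splitting time.
\item For each window $w$, on $\{R\in w\}$, $U_w$ and $V_w$ are independent given $(R,M_w)$.
\item For each window $w$, on $\{R\in w\}$, $U_w$ and $V_w$ are independent given $\GG_R$.
\end{enumerate}
In (ii) it suffices to consider the windows inside an open set that $\PP'$-a.s. contains $R$. All three statements hold if $\FF_R^-$ and $\FF_R^+$ are independent given $(R,X_R)$.
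\end{lemma}
\begin{proof}
Let past and future be independent given $\mathcal A$, where $\sigma(R)\subset\mathcal A\subset\GG_R$. This persists if we add to $\mathcal A$ a sub-$\sigma$-field of the past and one of the future. On $\{s<R<u\}$ we have $\sigma(R,M_w)=\mathcal A\vee\sigma(X^{s,R})\vee\sigma(X^{R,u})$, so (ii) holds. This proves (i)$\Rightarrow$(ii), and reduces the last claim to the equivalence.

Assume (ii), and let $f$ and $g$ be bounded functions of $U_w$ and $V_w$, respectively. On $\{w_n(R)\subset w\}$ they are functions of $U_{w_n(R)}$ and $V_{w_n(R)}$, so that $\PP'(fg\vert\HH_n)=\PP'(f\vert\HH_n)\PP'(g\vert\HH_n)$ there. These events increase to $\{R\in w\}$, and backward martingale convergence gives (iii). Only the windows $w_n(R)$ with $n$ large were used.

Under (iii), $\sigma(R,U_{w_n(R)})$ and $\sigma(R,V_{w_n(R)})$ are independent given $\GG_R$. They increase with $n$ and, together with the $\GG_R$-measurable $X_R$, generate the past and the future. This gives (i).
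\end{proof}

For a $\sigma$-field $\mathcal A$, let $D(\mathcal A)$ be the event that $R$ is an atom of its conditional law given $\mathcal A$. The atoms of a kernel can be enumerated measurably, and an $\mathcal A$-measurable variable a.s. differs from $R$ where it is not such an atom. Hence $D(\mathcal A)$ is the a.s. largest event on which $R$ agrees with one of countably many $\mathcal A$-measurable variables. In particular it grows with $\mathcal A$, and its trace on an event $A$ does not change when $R$ is replaced by $R_A$.

\begin{definition}\label{def:tame}
For a window $w=(s,u)$ put
$$T_w^+:=\{R\in w\}\cap D(\FF_{[0,u]}),\qquad T_w^-:=\{R\in w\}\cap D(\FF_{[s,\infty)}).$$
Let $T^\pm$ be the event that $R<\infty$ and $T_w^\pm$ occurs for every window $w\ni R$ with rational endpoints. Put $T:=T^+\cup T^-$. The time $R$ is \emph{tame} if $\PP'(T)=1$, and \emph{wild} if $\PP'(T)=0$.
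\end{definition}

By the preceding observations, $T^\pm_{w_n(R)}$ decreases a.s. to $T^\pm$, the time $R_T$ is tame, and $R_{T^c}$ is wild. Let $K_u(\omega,\cdot)$ be a regular conditional law of $X$ given $\FF_{[0,u]}$.

\begin{theorem}\label{theorem:tame}
A tame time $R$ is a splitting time if and only if it is a cross-over time. When \eqref{eq:crossover} holds, then for each bounded random variable $Z$, a.s. on $T^+$,
\begin{equation}\label{eq:law}
\PP'(Z\vert\FF_{R+})=\lim_{n\to\infty}\frac{K_{u_n}(X,Z\one_{\Gamma_t})}{K_{u_n}(X,\Gamma_t)}\bigg\vert_{t=R},
\end{equation}
where $u_n$ is the right endpoint of $w_n(R)$. Furthermore, an arbitrary random time $R$ is a splitting time with $\PP'(T^+)=1$ if and only if \eqref{eq:crossover} holds with an $O$ whose sections $\{t:(\omega,t)\in O\}$ are countable.
\end{theorem}
The mirror images of the last two statements hold for $T^-$. Some remarks and examples precede the proof.

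\begin{remark}\label{remark:pathwise}\leavevmode
\begin{enumerate}
\item Jacobsen's \emph{pathwise cross-over property} is the following. If $R(\omega)=R(\omega')=t<\infty$ and $\omega_t=\omega'_t$, then $R=t$ also on the path that follows $\omega$ up to $t$ and $\omega'$ afterwards. It implies \eqref{eq:crossover}. Indeed, it says that $R=t$ iff $(X^{0,t},t)\in A$ and $(X^{t,\infty},t)\in B$, where the analytic sets $A$ and $B$ are the images of $\gr R$. The set $A$ is disjoint from the analytic set $\{(\omega^{0,t},t):(\omega^{t,\infty},t)\in B,\ R(\omega)\ne t\}$, so Lusin's separation theorem \cite[14.7]{kechris} allows us to enlarge it to a Borel set. Then we do the same for $B$.
\item By $(*)$ in the proof below, $T^+$ is the event on which knowing $R$ changes the law of the path after any time $u>R$ only in an absolutely continuous way. Tameness thus means that, on at least one side, the conditioning on $R$ is singular only infinitesimally close to $R$.
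\end{enumerate}
\end{remark}

\begin{examples}\leavevmode
\begin{enumerate}
\item An honest time agrees on $\{R<u\}$ with an $\FF_{[0,u]}$-measurable variable, so $\PP'(T^+)=1$. For instance, let $\phi$ be continuous and let $\phi(t,X_t)$ attain its infimum at a single time $R>0$. This time is honest, and $R=t$ iff $t$ is a minimizer both on $[0,t]$ and on $[t,\infty)$. Hence $R$ is a splitting time, whatever the Markov process.
\item Let $X$ be real-valued and continuous. Call $t$ a contact if $X_t\leq X_r+\vert t-r\vert$ for all $r$; these are the points where $X$ meets its Lipschitz minorant, cf. \cite{abramson-evans}. Let $R$ be the first contact in $[1,\infty)$. If $t$ is a contact, then the earlier contacts are the same as those of the path restricted to $[0,u]$, for any $u\geq t$. So $R$ is honest and a cross-over time, and therefore a splitting time.
\item For linear Brownian motion let $R$ be the first hitting time of the level $X_1/2$. For $t<1$, $R=t$ iff $t$ is the first visit to $X_t$ and $X_1=2X_t$. On $\{R>s\}$ the time $R$ is determined by $\FF_{[s,\infty)}$. So $\PP'(T^-)=1$, and $R$ is a splitting time.
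\end{enumerate}
\end{examples}

\begin{example}\label{example:germ}
Let $X$ be a linear Brownian motion and $A:=\{2X_{1/2}>X_1\}$, an event independent of $\FF_{[1,\infty)}$. Let $R$ be the time of the maximum of $X$ over $[1,2]$ on $A$, and the time of the minimum off $A$. For $t\in(1,2)$, let $F_t$ require $X_t$ to be the maximum over $[1,t]$ on $A$, and the minimum off $A$. Let $G_t$ require $X_t$ to be the maximum or the minimum over $[t,2]$. Brownian motion has no points of increase or decrease \cite{dek}, so a.s. $R=t$ iff $F_t\cap G_t$ occurs, for all $t$ at once. Being honest, $R$ is a splitting time. However, $A$ belongs a.s. to both the past and the future, while the laws of $(R,X_R)$ on $A$ and off $A$ are equivalent. So there is no independence given $(R,X_R)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:tame}]
Fix a window $w=(s,u)$ and regard $R$ as a Borel function of $(U,M,V)$. For $t\in w$ put $C_{a,m,t}:=\{b:R(a,m,b)=t\}$. Then $T_w^+=\{R\in w,\ \beta_M(C_{U,M,R})>0\}$. For given $(a,m)$, only countably many of the disjoint sets $C_{a,m,t}$ have positive $\beta_m$-measure. Therefore:
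\begin{itemize}
\item[$(*)$] The conditional law of $V$ given $(U,M,R)$ is $\beta_M(\cdot\vert C_{U,M,R})$ on $T_w^+$. On the rest of $\{R\in w\}$ it is carried by the $\beta_M$-negligible set $C_{U,M,R}$.
\end{itemize}

\emph{Sufficiency.} Assume \eqref{eq:crossover}. Over $w$, the sets $O$ and $\Gamma$ are given by jointly Borel conditions $(U,M,t)\in A$ and $V\in B_{M,t}$. By Fubini's theorem, for almost every $(a,m)$ the following holds for $\beta_m$-a.e. $b$ and \emph{all} $t\in w$: $R(a,m,b)=t$ iff $(a,m,t)\in A$ and $b\in B_{m,t}$. As $(U,M,R)\in A$ a.s. on $\{R\in w\}$, it follows that $C_{U,M,R}$ and $B_{M,R}$ differ there by a $\beta_M$-negligible set.

Thus $T_w^+$ is determined by $(M,R)$, and on it the law in $(*)$ is $\beta_M(\cdot\vert B_{M,R})$, which does not involve $U$. So $U$ and $V$ are independent given $(M,R)$ on $T_w^+$. By symmetry the same is true on $T_w^-$. Since $R$ is tame, these two events cover $\{R\in w\}$, and Lemma~\ref{lemma:windows} applies. We have also shown that, on $T^+$, the quotient in \eqref{eq:law} is $\PP'(Z\vert R,X^{0,u_n})$. So \eqref{eq:law} follows by backward martingale convergence.

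\emph{Necessity.} Let $R$ be a splitting time, and let $\beta_{m,t}$ be the conditional law of $V$ given $(M,R)=(m,t)$. By Lemma~\ref{lemma:windows}, $\beta_{M,R}$ is the law described in $(*)$. Choose a jointly Borel density for the part of $\beta_{m,t}$ that is absolutely continuous with respect to $\beta_m$. Let $B_{m,t}$ be the set where it is positive, and put $L:=\{(m,t):t\in w,\ \beta_m(B_{m,t})>0\}$. By $(*)$, and without using tameness,
\begin{equation}\label{eq:T}
T_w^+=\{(M,R)\in L\}\text{ a.s.},
\end{equation}
and on this event $B_{M,R}$ and $C_{U,M,R}$ differ by a $\beta_M$-negligible set. Put
$$A:=\{(a,m,t):(m,t)\in L,\ \beta_m(B_{m,t}\triangle C_{a,m,t})=0\}.$$
For each $(a,m)$ only countably many $t$ have $(a,m,t)\in A$. The corresponding negligible sets can therefore be discarded together. We obtain that a.s., for all $t\in w$,
\begin{equation}\label{eq:window}
(U,M,t)\in A\text{ and }V\in B_{M,t}\quad\Longleftrightarrow\quad R=t\text{ and }T_w^+\text{ occurs}.
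\end{equation}
By symmetry there is a second pair of conditions, on $(U,M,t)$ and on $(M,V,t)$, for which \eqref{eq:window} holds with $T_w^-$. Use the first pair when $(M,t)\in L$ and the second otherwise. By tameness and \eqref{eq:T}, this defines $O_w\in\FF_{[0,u]}\otimes\BB_w$ and $\Gamma_w\in\FF_{[s,\infty)}\otimes\BB_w$ whose intersection is $\gr R\cap(\Omega\times w)$ up to evanescence.

Let $O^n$ and $\Gamma^n$ be the unions of these sets over the windows of level $n$. Put $O:=\liminf_n O^n$ and $\Gamma:=\liminf_n\Gamma^n$. Since the mesh tends to zero, $O$ is progressive and $\Gamma$ is co-progressive. Moreover $O\cap\Gamma=\liminf_n(O^n\cap\Gamma^n)=\gr R$ up to evanescence.

If $\PP'(T^+)=1$, the first pair of conditions suffices by itself, and then $O$ has countable sections. Conversely, let \eqref{eq:crossover} hold with such an $O$. The conditional law of $R$ given $\FF_{[0,u]}$, restricted to $(0,u)$, is then carried by a countable set. Hence $\PP'(T^+)=1$, and the sufficiency part applies.
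\end{proof}

For the rest of this section let $X$ be time-homogeneous. That is, there is a Borel kernel $(\PP^x)_{x\in E}$ with $\PP^x(X_0=x)=1$, such that $\theta_tX:=X_{t+\cdot}$ has law $\PP^{X_t}$ given $\FF_{[0,t]}$. We take for $K_u(\omega,\cdot)$ the law of the path that follows $\omega$ up to time $u$ and continues according to $\PP^{\omega_u}$.

The symbol $\vartheta_t$ stands for $\theta_t$. If $X$ is a L\'evy process and $\PP^x$ is the law of $x+X$, it may alternatively stand for $\Delta_t$, where $\Delta_tX:=X_{t+\cdot}-X_t$. In both cases, for $t<u$,
\begin{equation}\label{eq:covariance}
K_u(\omega,\cdot)\circ\vartheta_t^{-1}=K_{u-t}(\vartheta_t\omega,\cdot).
\end{equation}
Put $Y:=\vartheta_RX$ and $\YY_{0+}:=\bigcap_{h>0}\sigma(Y^{0,h})$.

\begin{theorem}\label{theorem:homogeneous}
If $\PP'(T^+)=1$, then the following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ is independent of $\FF_R^-$ given $\YY_{0+}$.
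\item $\gr R=O\cap\{(\omega,t):\vartheta_t\omega\in G\}$ up to evanescence, for a progressive $O$ and a Borel $G\subset\Omega$.
\end{enumerate}
Consequently, $Y$ is independent of $\FF^-_R$ given $Y_0$ if and only if (b) holds and $\YY_{0+}$ is independent of $\FF_R^-$ given $Y_0$.
\end{theorem}

\begin{remark}
For $\vartheta=\theta$ we have $Y_0=X_R$, and the last statement concerns the conditional independence times of \cite{jacobsen-pitman}. For $\vartheta=\Delta$ we have $Y_0=0$, and it concerns the independence times of \cite{vidmar}. Applied to the space-time process, it gives a criterion for independence given $(R,X_R)$. The condition on $\YY_{0+}$ is automatic when the zero-one law $\YY_{0+}=\sigma(Y_0)$ holds.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:homogeneous}]
For each window $w=(0,u)$ we have $T_w^+=\{R<u\}$ a.s.

Assume (b). By the sufficiency part above and \eqref{eq:covariance}, on $\{R<u\}$ the law of $Y$ given $(R,X^{0,u})$ is $K_{u-R}(Y,\cdot\vert G)$. Hence, for bounded $\FF_{R+}$-measurable $Z$, bounded Borel $H$ and $h>0$,
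$$\PP(ZH(Y);u-h<R<u)=\PP(ZK_{u-R}(Y,H\vert G);u-h<R<u).$$
Integrating over $u$ gives $\PP'(ZH(Y))=\PP'(ZH_h)$, where $H_h:=h^{-1}\int_0^hK_v(Y,H\vert G)\,dv$. The variables $H_h$ are uniformly bounded, and $H_h$ is a function of $Y^{0,h}$. So they have a weak limit point in $L^2$ as $h\downarrow0$, and it is $\YY_{0+}$-measurable. This limit point is a version of $\PP'(H(Y)\vert\FF_{R+})$. As $\FF_{R+}$ contains $\FF_R^-$ and $\YY_{0+}$, (a) follows.

Assume (a). Let $h$ be an independent exponential variable, and let $\nu_h(Y,\cdot)$ be a regular conditional law of $Y$ given $(h,Y^{0,h})$. By (a) it is also the conditional law of $Y$ given $(u,R,X^{0,u})$, where $u:=R+h$. The law of $(X,u)$ has a density with respect to $\PP\otimes du$ that is a function of $(u,R)$ and is positive on $\{R<u\}$. So $(*)$ shows that, $\PP\otimes du$-a.e. on $\{R<u\}$ and with $t=R$,
\begin{equation}\label{eq:nu}
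\nu_{u-t}(\vartheta_tX,\cdot)=K_u(X,\cdot\vert R=t)\circ\vartheta_t^{-1}.
\end{equation}
Let $g(h,\omega^{0,h},\cdot)$ be a jointly Borel density for the absolutely continuous part of $\nu_h(\omega,\cdot)$ with respect to $K_h(\omega,\cdot)$. Put $G_h:=\{\omega:g(h,\omega^{0,h},\omega)>0\}$. Let $A$ consist of the triples $(\omega,t,u)$, $t<u$, for which the events $\{R=t\}$ and $\{\vartheta_tX\in G_{u-t}\}$ are a.s. equal and not negligible under $K_u(\omega,\cdot)$.

The map $\vartheta_t$ is injective on the paths that agree with $\omega$ up to time $u$. Hence \eqref{eq:covariance} and \eqref{eq:nu} give $(X,R,u)\in A$ a.e. on $\{R<u\}$. For each $(\omega,u)$ only countably many $t$ have $(\omega,t,u)\in A$. As in \eqref{eq:window}, and by Fubini's theorem, we conclude that a.s., for a.e. $u$ and all $t<u$,
$$R=t\quad\Longleftrightarrow\quad(X,t,u)\in A\text{ and }\vartheta_tX\in G_{u-t}.$$
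Let $O$ be the set of $(\omega,t)$ with $(\omega,t,t+h)\in A$ for a.e. sufficiently small $h>0$. Let $G$ be the set of paths that lie in $G_h$ for a.e. sufficiently small $h>0$. Then $O$ is progressive, $G$ is Borel, and (b) holds.

The last statement is the chain rule for conditional independence, applied to $\sigma(Y_0)\subset\YY_{0+}\subset\sigma(Y)$.
\end{proof}

\section{Wild times}\label{section:wild}
We begin by showing that Theorem~\ref{theorem:tame} cannot do without tameness.

\begin{theorem}\label{theorem:universal}
Let $w=(s,u)$ be a window. Let $\xi,x$ be $\FF_{[0,s]}$-measurable and $\eta,y$ be $\FF_{[u,\infty)}$-measurable random elements of Polish spaces. Suppose that $x$ and $y$ have diffuse laws, and that $x$, $y$ and $(\xi,\eta,M_w)$ are independent. Then for every continuous map $f$ into a Polish space there is a random time $R:\Omega\to w$ with the pathwise cross-over property, such that
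\begin{enumerate}[(i)]
\item $f(\xi,\eta)$ is a.s. a function of $R$, and
\item $R$ is independent of $(\xi,\eta,M_w)$ given $f(\xi,\eta)$.
\end{enumerate}
In particular, the law of $(\xi,\eta)$ given $(R,M_w)$ is its law given $(f(\xi,\eta),M_w)$.
\end{theorem}

\begin{theorem}\label{theorem:processes}
The following properties of $X$ are equivalent.
\begin{enumerate}[(a)]
\item For each window $w$, a.s. at least one of $U_w$ and $V_w$ is an atom.
\item Every random time is tame.
\item Every cross-over time is a splitting time.
\item Every time with the pathwise cross-over property is a splitting time.
\item Every splitting time is a cross-over time.
\end{enumerate}
\end{theorem}
Both theorems come from one construction, which we give after two examples.

\begin{examples}
Let $X$ be a linear Brownian motion.
\begin{enumerate}
\item Let $\xi,x,y,\eta$ be the bridges of $X$ over $[0,1]$, $[1,2]$, $[3,4]$, $[4,5]$, viewed in $C[0,1]$. Take $w=(2,3)$ and $f(\xi,\eta)=\xi+\eta$. Given $R$ and the whole path on $[2,3]$, the sum $\xi+\eta$ is known, while $\xi-\eta$ keeps its Gaussian law. So a bridge from the past and a bridge from the future remain random and determine each other.
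\item Homogeneity of $G_t$ in \eqref{eq:discrete} does not help. The proof below constructs $R$ as $r((\xi,x),(\eta,y))$, for a function $r$ with rectangular level sets. Let $r$ take values in $(1,2)$, with $\xi,\eta$ uniform on the circle and $f=\xi+\eta$. Write $\tau_z$ for the first passage time at $z$. Read $(\xi,x)$ from the path before $\tau_1$, independently of $\tau_1$, and $(\eta,y)$ from the path after $\tau_2$. Then $R:=\tau_r$ satisfies $\{R=t\}=F_t\cap\{\theta_tX\in G\}$, because both sides know the value $r=X_t$. Beyond $r$, the germ depends only on $\tau_1$ and on the path between $\tau_1$ and $\tau_2$. These are independent of $(\xi,x,\eta,y)$, so $R$ is not a splitting time.
\end{enumerate}
\end{examples}

Here is the construction. For each $k\geq1$ take a finite field $\mathbb F_k$ and a non-empty set $N_k\subset\mathbb N$ with infinite complement. Put $H_k:=\mathbb F_k^{\mathbb N}$ and $H:=\prod_kH_k$. All compact groups carry their Haar probability. For $z,q\in H_k$, let $\langle z,q\rangle\in H_k$ vanish on $N_k$ and read $z_1,q_1,z_2,q_2,\ldots$ along the complement of $N_k$.

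Suppose we are given Borel functions $i_k=i_k(c,\xi)\in\mathbb F_k$, $j_k=j_k(\eta)\in\mathbb F_k$ and $z_k=z_k(c)\in H_k$, where $c$ ranges over a Polish space. For $W=(p^k,q^k)_{k\geq1}\in H^2$ consider the equations
\begin{equation}\label{eq:masks}
x^k=p^k+i_kq^k,\qquad y^k=p^k+j_kq^k+\langle z_k,q^k\rangle\qquad(k\geq1).
\end{equation}
For fixed $(c,W)$, the \emph{points} $((\xi,x),(\eta,y))$, with $x,y\in H$, that solve \eqref{eq:masks} form a rectangle. Call $W$ \emph{admissible} if no $q^k$ vanishes identically on $N_k$. In that case call $(c,W)$ a \emph{label} of each point of its rectangle. Call $k$ a \emph{collision} if $i_k=j_k$. From $y^k-x^k=(j_k-i_k)q^k+\langle z_k,q^k\rangle$ we get three facts.

\begin{enumerate}[(F1)]
\item If $k$ is not a collision, then $(p^k,q^k)\mapsto(x^k,y^k)$ is a measure-preserving bijection of $H_k^2$. Indeed, the $n$-th coordinate of $\langle z_k,q^k\rangle$ involves only coordinates of $q^k$ before the $n$-th, so $q^k\mapsto y^k-x^k$ is triangular with non-zero diagonal.
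\item If $k$ is a collision, then for fixed $i_k$ the map $(z_k,p^k,q^k)\mapsto(x^k,y^k)$ is an isomorphism of $H_k^3$ onto the compact group of pairs that agree on $N_k$.
\item For admissible $W$, the collisions are exactly those $k$ for which $x^k$ and $y^k$ agree on $N_k$.
\end{enumerate}

So a point determines the collisions of any of its labels, and the values $z_k$ at these collisions. Together with $c$ it determines $W$. In both applications below it determines $c$ as well, so that each point has at most one label. By the Lusin--Souslin theorem \cite[15.1]{kechris} the label is then a Borel function on a Borel set of points. Fix a Borel injection $\iota$ into $w$ of the disjoint union of the set of pairs $(c,W)$ and the set of points.

\begin{proof}[Proof of Theorem~\ref{theorem:universal}]
After applying Borel maps we may assume that $x$ and $y$ are uniform on $H$. Take $\mathbb F_k=\{0,1,2\}$, and let $N_k$ be the set of odd numbers, so that almost every $W$ is admissible. Let $c$ range over the target space of $f$, and let each $z_k$ be a Borel injection. Enumerate as $A_k\times B_k$ the products of sets from countable bases for the spaces of $\xi$ and $\eta$. Put $i_k=1$ if $\xi\in A_k$ and $c$ is outside the closure of $f(A_k\times B_k)$, and $i_k=0$ otherwise. Put $j_k=1$ if $\eta\in B_k$, and $j_k=2$ otherwise.

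By continuity of $f$, there is a collision iff $c\neq f(\xi,\eta)$. Thus a point does determine $c$: through $z_k$ if there is a collision $k$, and as $f(\xi,\eta)$ if there is none. Let $r$ send a labelled point to the $\iota$-image of its label, and any other point to its own $\iota$-image. Each level set of $r$ is a rectangle. Therefore $R:=r((\xi,x),(\eta,y))$ has the pathwise cross-over property.

Condition on $(\xi,\eta,M_w)$ and put $c=f(\xi,\eta)$. By (F1), $W\mapsto(x,y)$ is a measure-preserving bijection. Hence a.s. $R=\iota(c,W)$, with $W$ conditionally uniform. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:processes}]
If $R\in w$ and $V_w$ is an atom, then $T_w^+$ occurs; likewise for $U_w$ and $T_w^-$. So (a) gives $T_w^+\cup T_w^-=\{R\in w\}$ for all $w$, and (b) follows because $T^\pm_{w_n(R)}\downarrow T^\pm$. By Theorem~\ref{theorem:tame}, (b) implies (c) and (e). By Remark~\ref{remark:pathwise}, (c) implies (d).

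Now suppose that (a) fails for $w=(s,u)$. Let $F\in\FF_{[0,s]}$ and $G\in\FF_{[u,\infty)}$ be the events that $U$, respectively $V$, is not an atom. Put $\QQ:=\PP(\cdot\vert F\cap G)$. Under $\QQ$ and given $M$, the pieces $U$ and $V$ are independent, with diffuse laws that depend only on $X_s$ and $X_u$. Using conditional distribution functions, we can therefore choose a Borel function $(\xi,x)$ of $U$ and a Borel function $(\eta,y)$ of $V$ such that, under $\QQ$, the variables $\xi,x,\eta,y,M$ are independent and the first four have any prescribed laws. We take $x,y$ uniform on $H$. The times below are infinite off $F\cap G$.

\emph{Failure of (d).} Take $\xi,\eta$ uniform on the circle and $f=\xi+\eta$. The preceding proof, carried out under $\QQ$, gives a time $R$ with the pathwise cross-over property. Given $(R,M)$, the sum $\xi+\eta$ is known and $\xi$ is uniform. By Lemma~\ref{lemma:windows}, $R$ is not a splitting time.

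\emph{Failure of (e).} Let $\xi,\eta$ be uniform on the group $(\mathbb Z/2\mathbb Z)^{\mathbb N}$, over which $c$ ranges too. Let $\mathbb F_k$ be the field with $2^k$ elements, identified additively with $(\mathbb Z/2\mathbb Z)^k$, and let $N_k=\{1\}$. The admissible $W$ now have measure $\kappa:=\prod_k(1-2^{-k})>0$. Put
$$i_k:=(c_1+\xi_1,\ldots,c_{k-1}+\xi_{k-1},c_k+\xi_k+1),\qquad j_k:=(\eta_1,\ldots,\eta_k),$$
and let $z_k(c)$ consist of the digits of $c$ after the $k$-th, in groups of $k$. Then $k$ is a collision iff it is the position of the first non-zero digit of $c+\xi+\eta$. Again a point determines $c$. If there is no collision, then $c=\xi+\eta$. If $k$ is the collision, then $(\xi,\eta)$ gives the first $k$ digits of $c$, and $z_k$ gives the rest.

Let $R$ be the $\iota$-image of the label if there is a label with a collision, and $\infty$ otherwise. Define $R'$ in the same way from the labels without a collision. The two times are never finite together.

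Fix $(\xi,\eta)$. The pairs $(c,W)$ that have their collision at $k$, admissible or not, form a set of measure $2^{-k}$. By (F2) at $k$ and (F1) at all other indices, \eqref{eq:masks} maps this set bijectively onto $\{x^k_1=y^k_1\}$, and it takes the uniform law to the uniform law. The image also has measure $2^{-k}$, so the map preserves measure. Restricting to admissible $W$ and summing over $k$, we find:
\begin{itemize}
\item $\QQ(R<\infty)=\kappa$, and given this event $\xi,\eta,c,W$ are independent, the first three are uniform, and $W$ is uniform on the admissible set.
\end{itemize}
From (F1) alone we find:
\begin{itemize}
\item $\QQ(R'<\infty)=\kappa$, and given this event $(\xi,\eta,W)$ has the same law as before, while $c=\xi+\eta$.
\end{itemize}

Given the label, $x$ is a function of $\xi$ and $y$ is a function of $\eta$. Hence $(\xi,x)$ and $(\eta,y)$ are independent given $R$, on $\{R<\infty\}$. Let $w'\subset w$ be a window. Under $\QQ$, these two pairs are independent of $M_{w'}$. Given them and $M_{w'}$, the pieces $U_{w'}$ and $V_{w'}$ are independent, with laws depending on $(\xi,x,M_{w'})$ and $(\eta,y,M_{w'})$, respectively. So $U_{w'}$ and $V_{w'}$ are independent given $(R,M_{w'})$ on $\{R\in w'\}$. By Lemma~\ref{lemma:windows}, $R$ is a splitting time.

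On the other hand, $(\xi,c,W)$ has the same law in both cases above, and so has $(\eta,c,W)$. Since $(\eta,y)$ is independent of $(U,M)$ under $\QQ$, the law of $(U,M,R)$ on $\{R<\infty\}$ equals that of $(U,M,R')$ on $\{R'<\infty\}$. The same holds with $(M,V)$ in place of $(U,M)$. Any progressive or co-progressive set that contains $\gr R$ up to evanescence must therefore contain $\gr{R'}$ up to evanescence. But $R=\infty$ on the non-negligible event $\{R'<\infty\}$. So \eqref{eq:crossover} is impossible.
\end{proof}

It remains to characterize the wild splitting times. It turns out that they too originate from \eqref{eq:discrete}, provided that the passage to continuous time is made after conditioning.

\begin{definition}
A random time $S$ is \emph{elementary} if it has finitely many values and, for each finite value $t$, $\{S=t\}=F_t\cap G_t$ with $F_t\in\FF_{[0,t]}$ and $G_t\in\FF_{[t,\infty)}$. We say that $R$ is a \emph{limit of elementary times} if there are elementary $S_n$ that converge to $R$ in probability in $[0,\infty]$ and satisfy
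\begin{equation}\label{eq:limit}
\PP(Z\vert S_n,X_{S_n})\one_{\{S_n<\infty\}}\longrightarrow\PP'(Z\vert\GG_R)\one_{\{R<\infty\}}\quad\text{in }L^1(\PP)
\end{equation}
for every bounded random variable $Z$.
\end{definition}

\begin{theorem}\label{theorem:wild}
Every limit of elementary times is a splitting time. Conversely, every wild splitting time is a limit of elementary times. If the laws $\alpha_{M_w}$ and $\beta_{M_w}$ are a.s. diffuse for all windows $w=(s,u)$ with $s>0$, then every splitting time is such a limit.
\end{theorem}

\begin{remark}
The last statement applies to Brownian motion, for which the splitting times are thus exactly the limits of elementary times. The content of the definition lies in \eqref{eq:limit}: every random time is a limit in probability of elementary times, as one sees by giving distinct values to the cells of a partition into cylinders.
\end{remark}

We use the following theorem of Kahn \cite{kahn}. \emph{For each $l$ and $\epsilon>0$ there is a $\rho>0$ with this property. Let a finite family of $l$-element sets carry non-negative weights. Suppose the total weight through each point is at most $1$, and through each pair of distinct points at most $\rho$. Then the family has a pairwise disjoint subfamily whose size is at least $1-\epsilon$ times the total weight.}

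\begin{proof}[Proof of Theorem~\ref{theorem:wild}]
On $F_t\cap G_t$, the $\sigma$-fields $\FF_{[0,t]}$ and $\FF_{[t,\infty)}$ are still independent given $X_t$. So if $f$ and $g$ are bounded functions of $U_w$ and $V_w$, the conditional expectation of $fg$ given $(S_n,X_{S_n})$ factorizes on $\{S_n\in w\}$. Since $w$ is open, \eqref{eq:limit} yields Lemma~\ref{lemma:windows}(iii). This proves the first statement.

For the converse statements, let $N_w$ be the event that neither $U_w$ nor $V_w$ is an atom. Under either hypothesis, $\PP'$-a.s. $N_{w_n(R)}$ occurs for all large $n$. Fix $\epsilon>0$ and a random vector $Z$ in $[0,1]^d$; we use the maximum norm. We will construct an elementary $S$ such that, outside an event of probability $7\epsilon$, either $S=R=\infty$ or $\vert S-R\vert<\epsilon$, and such that the error in \eqref{eq:limit} is at most $14\epsilon$. This suffices, because $L^1(\PP)$ is separable and conditional expectations are contractions.

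\emph{Step 1: discretization.} Fix an integer $k\geq2d/\epsilon^3$. Choose $n$ and a finite set $\mathcal W$ of windows of level $n$, with lengths below $\epsilon$, such that
$$\sum_{w\in\mathcal W}\PP(\{R\in w\}\cap N_w)>\PP(R<\infty)-\epsilon/k^2,$$
and such that $Y:=\PP'(Z\vert\HH_n)\one_{\{R<\infty\}}$ is within $\epsilon$ of the right side of \eqref{eq:limit} in $L^1$. Let $J$ be the member of $\mathcal W$ that contains $R$, with $J:=\partial$ if there is none.

Cylinders generate the $\sigma$-field of $\Omega$. So we can choose finitely many times and a finite Borel partition of $E$, and functions $Z',Y',J'$ of the resulting cylinder cell, with $Z',Y'\in[0,1]^d$, such that
\begin{equation}\label{eq:approx}
\PP(\vert Z-Z'\vert\leq\epsilon,\ \vert Y-Y'\vert\leq\epsilon,\ J=J')>1-\epsilon/k^2.
\end{equation}
Relative to $w=(s,u)\in\mathcal W$, a cell is a triple $(\xi,c,\eta)$, recording the chosen times in $[0,s]$, in $w$ and in $[u,\infty)$. We call $\xi$ and $\eta$ the \emph{classes} of $U_w$ and $V_w$.

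\emph{Step 2: random arrays.} For $w\in\mathcal W$ define a measure $\mu_w$ of mass $\PP(R\in w)$ as follows. Sample $(M,R)$ on $\{R\in w\}$. Then draw $U_1,\ldots,U_k$ and $V_1,\ldots,V_k$ independently from the conditional laws of $U$ and of $V$ given $(M,R)$. Let $X^{ab}$ be the path with pieces $U_a,M,V_b$.

By Lemma~\ref{lemma:windows}, each $X^{ab}$ has the law of $X$ on $\{R\in w\}$, and all the $X^{ab}$ share the sampled value of $R$, hence the value of $Y$. Given $(M,R)$, the vectors $Z(X^{ab})$ have mean $Y$, and two of them are independent unless they share a first or a second index. Each coordinate of their average therefore has conditional variance at most $2/k$. By Chebyshev's inequality, the average is within $\epsilon$ of $Y$ with conditional probability at least $1-\epsilon$.

Call a $k\times k$ array of cells \emph{good} for $w$ if, at each entry, $J'=w$ and $Y'$ is within $3\epsilon$ of the average of $Z'$ over the array. Let $\mathcal E_w$ be the event that the cells of the $X^{ab}$ form a good array and that all the $X^{ab}$ lie in $N_w$. The choice of $\mathcal W$, \eqref{eq:approx} and a union bound over the $k^2$ entries give
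\begin{equation}\label{eq:good}
\sum_{w\in\mathcal W}\mu_w(\mathcal E_w)\geq\PP(R<\infty)-4\epsilon.
\end{equation}

\emph{Step 3: packing.} Fix $w=(s,u)\in\mathcal W$. Let $p_\xi$ be the probability, given $X_s$, that $U$ has class $\xi$ and is not an atom. For an integer $N$, a conditional distribution function cuts out of this event $\lfloor Np_\xi\rfloor$ disjoint $\FF_{[0,s]}$-measurable parts of conditional probability $1/N$. We number them and call them the \emph{rows} of class $\xi$. Define $q_\eta$ and the \emph{columns} in the same way from $V$ and $X_u$. Let $\Sigma_w$ record $c$ and the numbers of rows and columns of each class. It is a function of $M$ with finitely many values.

Given $\Sigma_w$, each pair (row, column) determines a cell. A \emph{block} is a product of $k$ distinct rows and $k$ distinct columns whose cells form a good array. For each value of $\Sigma_w$ choose a largest family of pairwise disjoint blocks, and let $b_N(\Sigma_w)$ be its size. Disintegrate $\mu_w$ over the law of $M$ under $\PP$, and let $\gamma(M)$ be the conditional mass of $\mathcal E_w$. We claim that a.s.
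\begin{equation}\label{eq:packing}
\liminf_{N\to\infty}k^2b_N(\Sigma_w)/N^2\geq\gamma(M).
\end{equation}

Fix $M$. For $\tau=(\xi_1,\ldots,\xi_k;\eta_1,\ldots,\eta_k)$, let $\gamma_\tau$ be the conditional mass of the part of $\mathcal E_w$ on which the $U_a$ and $V_b$ have these classes. By the law of $X^{ab}$, for all $a,b,\xi,\eta$,
$$\sum_{\tau:\ \xi_a=\xi,\ \eta_b=\eta}\gamma_\tau\leq p_\xi q_\eta.$$
In particular, the classes that occur in a $\tau$ with $\gamma_\tau>0$ have of the order of $N$ rows or columns. Spread the weight $N^2\gamma_\tau/k^2$ evenly over the choices of distinct rows of classes $\xi_1,\ldots,\xi_k$ and distinct columns of classes $\eta_1,\ldots,\eta_k$. Each choice gives a block, and the total weight over all $\tau$ is $N^2\gamma(M)/k^2$. The weight through a pair (row, column) of classes $(\xi,\eta)$ is at most
$$\frac{N^2p_\xi q_\eta}{\lfloor Np_\xi\rfloor\lfloor Nq_\eta\rfloor}=1+o(1).$$
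Two distinct pairs involve at least three rows and columns in all, so the weight through both is $O(1/N)$. After dividing the weights by $1+o(1)$, Kahn's theorem with $l=k^2$ gives \eqref{eq:packing}.

By \eqref{eq:good}, \eqref{eq:packing} and Fatou's lemma, we can fix $N$ such that
\begin{equation}\label{eq:covered}
\sum_{w\in\mathcal W}\PP\big(k^2b_N(\Sigma_w)/N^2\big)\geq\PP(R<\infty)-5\epsilon.
\end{equation}

\emph{Step 4: the elementary time.} Consider a window $w\in\mathcal W$, a value of $\Sigma_w$ and one of the chosen blocks. Assign to this triple a time $t\in w$, using distinct times for distinct triples. Put $S:=t$ on the event that $\Sigma_w$ takes the given value and the pair (row, column) of the path lies in the given block. Put $S:=\infty$ elsewhere.

These events are disjoint: for the same $w$ by the choice of the blocks, and for different $w$ because $J'=w$ on a block. Each of them is an intersection of conditions on $U_w$, on $V_w$ and on single coordinates of $X$. So it has the form $F_t\cap G_t$, and $S$ is elementary.

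The probability $\PP(S<\infty)$ is the left side of \eqref{eq:covered}. On $\{S<\infty,\ J=J'\}$ the times $S$ and $R$ lie in the same window. Since $\PP(J\ne J')\leq\epsilon$, it follows that $\PP(R<\infty,S=\infty)\leq6\epsilon$, and that $S$ is as close to $R$ as claimed.

Finally, given $M_w$ and $S=t\in w$, the $k^2$ pairs of the block are equally likely. As $X_t$ is a function of $M_w$, on $\{S=t\}$ the conditional expectation $\PP(Z'\vert S,X_S)$ is the average of $Z'$ over the block. This average is within $3\epsilon$ of $Y'$, because the array is good. The error in \eqref{eq:limit} is therefore at most
$$\PP\vert Z-Z'\vert+3\epsilon+\PP\vert Y'-Y\vert+\PP(R<\infty,S=\infty)+\epsilon\leq14\epsilon,$$
as required.
\end{proof}

Putting the tame and the wild parts together, we obtain the general characterization.

\begin{corollary}\label{corollary:all}
A random time $R$ is a splitting time if and only if $T$ belongs to $\GG_R$ up to a negligible set, $R_T$ is a cross-over time, and $R_{T^c}$ is a limit of elementary times.
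\end{corollary}
\begin{proof}
If $R$ is a splitting time, then $T^\pm_{w_n(R)}\in\HH_n$ a.s., by \eqref{eq:T} and its mirror image. Hence $T\in\GG_R$ a.s. Now assume only that $T\in\GG_R$ a.s. On $\{R\in w\}$ the event $T$ is then determined by $(R,M_w)$. By Lemma~\ref{lemma:windows}(ii), $R$ is a splitting time iff both $R_T$ and $R_{T^c}$ are. The first is tame and the second is wild, so Theorems~\ref{theorem:tame} and~\ref{theorem:wild} conclude the proof.
\end{proof}

\end{document}
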